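\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\theenumi.}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\renewcommand\phi{\varphi}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\hdeg{hdeg}

\begin{document}

\title[Functorial constructibility via cofinal regions]
{Functorial constructibility via cofinal regions in multigraded algebra}
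\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Miller, Monta\~no, O'Neill, and Woods showed that local cohomology,
$\Tor$, and $\Ext$ take Presburger constructible families of multigraded
modules to constructible families.  This note derives their theorem,
including its two-family versions, from the pigeonhole principle: one of
the finitely many constant regions is cofinal in any nonempty directed
set of degrees, and that region computes the direct limit.  The syzygy
theorem for poset modules, upset presentations, constructible morphisms,
and free reductions of Rees monoids are not needed.  Piecewise
quasipolynomial growth of lengths, Betti and Bass numbers, regularity,
depth, $v$-invariants, and multiplicities is deduced as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%======================================================================
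\section{Introduction}

\subsection*{Overview}

A multigraded module can fail to be finitely generated and still be
described by a finite amount of linear algebra.  Suppose its degrees are
colored with finitely many colors, so that each graded piece depends
only on the color of its degree, and each multiplication map depends
only on the colors of its source and target.  The module is
\emph{constructible} if this can be done with color classes definable in
Presburger arithmetic.  A family of modules is constructible if the
direct sum of its members is constructible over a monoid algebra that
plays the role of a Rees algebra.

These notions are due to Dao, Miller, Monta\~no, O'Neill, and Woods
\cite{DMMOW}.  Their main theorem is that local cohomology, $\Tor$, and
$\Ext$ preserve constructibility of families.  The purpose of this note
is to give a short direct proof.  The idea is already visible in a
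single localization.

\begin{example}\label{e:ray}
Invert a monomial $x^s$ in a constructible module~$M$.  In degree~$g$
the result is the direct limit of
\[
  M_g \to M_{g+s} \to M_{g+2s} \to \cdots.
\]
Some color occurs infinitely often along this ray.  The maps between
pieces of that color are identities, so the limit is the vector space
attached to that color.  Order the colors, and recolor $g$ with the
first one that occurs infinitely often on its ray.  The new color
classes are definable, because ``infinitely often'' is a first-order
condition.
\end{example}

The same argument handles the limit over any directed set of degrees,
along with the maps between such limits (Lemma~\ref{l:cofinal}).  To
tensor $M$ with a complex of localizations, record one color for each
summand.  The resulting tuple determines the whole complex in a given
degree, so it determines the homology (Theorem~\ref{t:flat}).  Each of
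the functors in question is the homology of such a tensor product, or
the Matlis dual of one.

\subsection*{Functors on constructible families}

Sections~\ref{s:modules}--\ref{s:functors} prove the following.

\begin{theorem}[{\cite[Theorem~2]{DMMOW}}]\label{t:main}
Let $Q$ be a Presburger group, $R = \kk[Q_+]$, and $\{M_n\}_{n \in Z}$ a
constructible family of $Q$-modules.  Fix an integer~$i$.
\begin{enumerate}
\item
If the ideal $I \subseteq R$ is generated by finitely many monomials,
then the family $\{H^i_I(M_n)\}_{n \in Z}$ is constructible.
\item
If $Q_+$ is finitely generated and $N$ is a localization of a noetherian
or artinian $Q$-module, then the families
\[
  \{\Tor_i^R(M_n,N)\}_{n \in Z},\quad
  \{\Ext^i_R(M_n,N)\}_{n \in Z},\quad
  \{\Ext^i_R(N,M_n)\}_{n \in Z}
\]
are constructible.
\end{enumerate}
\end{theorem}

The hypotheses are those of the precise statements in
\cite[Definition~6.1 and Theorems~8.1, 8.5, 8.8]{DMMOW}.  Finite
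generation of $Q_+$ cannot be dropped from the second part
(Example~\ref{e:affine}).  The precise statements also name the Rees
monoid of the output, and they allow $N$ to vary in a second family with
no noetherian assumption.  They are proved in that generality as
Theorems~\ref{t:lc}, \ref{t:tor}, and~\ref{t:ext}.

The proof in \cite{DMMOW} goes through the homological theory of modules
over posets.  The syzygy theorem \cite[Theorem~6.12]{Mil25} presents a
constructible module by upset modules.  Localizing these presentations
shows that the relevant differentials are constructible morphisms, and
homology is then controlled by the theorem on kernels and cokernels of
such morphisms \cite[Proposition~4.30]{Mil25}.  The case of two families
uses, in addition, a reduction to free Rees monoids
\cite[Proposition~7.13]{DMMOW}.  None of these steps occurs below.  The
module is never presented, morphisms need no finiteness condition, and
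the only outside inputs are textbook facts about flat and injective
modules.  The proof also bounds the number of regions in the output.

\subsection*{Numerical consequences}

Section~\ref{s:growth} combines Theorem~\ref{t:main} with Presburger
counting to recover the growth statements for constructible families in
\cite[Theorem~3 and \S9]{DMMOW}.  For $T \subseteq Z \times Q$, let
$M_n|_T$ be the sum of the graded pieces $M_{nq}$ with $(n,q) \in T$.

\begin{theorem}\label{t:growth}
Let $\{M_n\}_{n \in Z}$ be a constructible family of $Q$-modules, where
$Q$ has rank~$d$ and $Q_+$ is finitely generated.  Fix a definable set
$T \subseteq Z \times Q$, a linear function $\lambda: Q \to \ZZ$, and a
monomial prime $\pp$ of $R = \kk[Q_+]$.  Where they are finite, the
following functions of~$n$ are piecewise quasipolynomial, of degree at
most the number in brackets.
\begin{enumerate}
\item\label{i:length}
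The length of $M_n|_T$, and its number of generators if the slices
of\/~$T$ are order-convex.\hfill$[d]$
\item\label{i:max}
The maximum and minimum of $\lambda$ on the degrees occurring in
$M_n|_T$.\hfill$[1]$
\item\label{i:betti}
The Betti numbers.\hfill$[d]$
\item\label{i:bass}
The Bass numbers at~$\pp$.\hfill$[d - \dim R/\pp]$
\item\label{i:reg}
The $a$-invariants and regularity, measured by~$\lambda$.\hfill$[1]$
\item\label{i:depth}
The depth and dimension.\hfill$[0]$
\item\label{i:v}
The $v$-invariant at~$\pp$, measured by~$\lambda$.\hfill$[1]$
\item\label{i:deg}
If every $M_n$ is noetherian: the Hilbert coefficients for an
$\mm$-primary monomial ideal, the degree, the arithmetic degree, and,
when $R$ is Gorenstein and standard graded, the homological
degree.\hfill$[d]$
\end{enumerate}
\end{theorem}

By Theorem~\ref{t:main}, the input here can be the result of any
sequence of local cohomology, $\Tor$, and $\Ext$ functors.  Building
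input families from integral closures and multiplier ideals is a
separate matter \cite[Theorem~1]{DMMOW}, which is neither used nor
reproved in this note; see Remark~\ref{r:scope}.

\subsection*{Broader context}

Subdividing the degrees of a complex according to the state of each
summand goes back to the sector partitions of Helm and Miller
\cite{HM05}, where a summand contributes either $\kk$ or~$0$ to each
degree.  Theorem~\ref{t:flat} uses the same device, with a cofinal color
in place of that binary choice.  Dao and Monta\~no \cite{DM19} classify
the degrees of the local cohomology of powers of a monomial ideal by
simplicial complexes and show that the classes are Presburger definable;
see \cite{Fic26} for a recent argument of this kind.  Colorings are
Miller's finite constant subdivisions \cite{Mil25}.  An arbitrary map
between modules with such subdivisions can have a kernel with none
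\cite{Mil25,Waa24}.  That difficulty does not arise here, because every
differential is assembled from the finitely many maps that describe the
input module.

The degreewise colimit formula for graded tensor products is standard
(see \cite{BM21}), as is the connection between flatness and
directedness (see \cite{Ste71}).  The passage from flat complexes to the
four functors, by \v Cech complexes, resolutions, and Matlis duality,
follows \cite{DMMOW}.  So does the plan of \S\ref{s:growth}.  What this
note adds is the use of cofinal colors, and the treatment of a second
family as a flat base change.

\begin{conv}
A \emph{lattice} is a free abelian group of finite rank, $Z$ and~$Y$ are
lattices, and $\kk$ is a field.  Modules are graded, homomorphisms
preserve degree, and localization means inverting monomials.  The
functors $\Hom$ and $\Ext$ are the graded ones, summed over all degrees,
and injective means injective among graded modules.
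\end{conv}

%======================================================================
\section{Constructible modules}\label{s:modules}

\subsection{Colorings}

\begin{defn}
A subset of a lattice is \emph{definable} if it is the solution set of a
first-order formula built from integer affine-linear inequalities.  A map
from a lattice to a finite set is definable if its fibers are.  A
\emph{Presburger group} is a lattice~$G$ with a definable submonoid~$G_+$
that has no nonzero units and generates a subgroup $\ZZ G_+$ of finite
index.  Write $g \preceq g'$ if $g' - g \in G_+$.  A \emph{$G$-module} is
a $G$-graded $\kk[G_+]$-module~$M$.  Its \emph{structure maps}
$M_g \to M_{g'}$, for $g \preceq g'$, are the multiplications
by~$x^{g'-g}$.
\end{defn}

\begin{defn}\label{d:coloring}
A \emph{coloring} of a $G$-module $M$ consists of
\begin{itemize}
\item a definable map $c$ from $G$ onto a finite set $A$ of
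\emph{colors},
\item a finite-dimensional vector space $V_a$ for each $a \in A$, and
\item an identification $M_g = V_{c(g)}$ for each $g \in G$,
\end{itemize}
such that each structure map $M_g \to M_{g'}$ becomes a map
$\phi_{ab}: V_a \to V_b$ that depends only on $a = c(g)$ and $b = c(g')$.
A module is \emph{constructible} if it has a coloring.
\end{defn}

\begin{remark}\label{r:identity}
This restates \cite[Definitions~4.8, 4.9, 4.14]{DMMOW}.  The fibers
of~$c$ are the constant regions, and the sets called semisimple there
are exactly the definable ones \cite{GS66,ES69}.  Taking $g = g'$ shows
that $\phi_{aa}$ is the identity.
\end{remark}

The \emph{Matlis dual} $M^\vee$ has pieces
$(M^\vee)_g = \Hom_\kk(M_{-g},\kk)$ and transposed structure maps.  If
all pieces of $M$ have finite dimension, then $M^{\vee\vee} = M$.

\begin{lemma}\label{l:dual}
If $M$ is constructible, then so is $M^\vee$.
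\end{lemma}
\begin{proof}
Color $g$ by $c(-g)$, and dualize the spaces $V_a$ and the
maps~$\phi_{ab}$.
\end{proof}

\subsection{Cofinal colors}

Fix a coloring of $M$ and a total order on the colors.

\begin{defn}
For $D \subseteq G$, let $M(D) = \varinjlim_{g \in D} M_g$.  The set $D$
is \emph{directed} if any two of its elements have a common upper bound
in~$D$.  A color $a$ is \emph{cofinal} in~$D$ if
\begin{equation}\label{eq:cofinal}
  (\forall g \in D)(\exists g' \in D)
  \bigl(g \preceq g' \wedge c(g') = a\bigr).
\end{equation}
For nonempty directed~$D$, let $c(D)$ be the first cofinal color.  The
empty set counts as directed and receives an extra color
$c(\varnothing) = *$, with $V_* = 0$ and $\phi_{*b} = 0$ for all~$b$.
\end{defn}

\begin{lemma}\label{l:cofinal}
Every nonempty directed set has a cofinal color.  There are
identifications $M(D) = V_{c(D)}$, one for each directed set~$D$, under
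which the natural map $M(D) \to M(D')$ is $\phi_{c(D)c(D')}$ whenever
$D \subseteq D'$.
\end{lemma}
\begin{proof}
The case $D = \varnothing$ is trivial, so assume $D$ is nonempty.  If no
color is cofinal, choose for each color $a$ an element $g_a \in D$ such
that no $g' \succeq g_a$ in~$D$ has color~$a$.  A common upper bound
in~$D$ of the finitely many $g_a$ then has no color, which is absurd.

Let $a = c(D)$.  The elements of color~$a$ form a cofinal subset of~$D$,
which is therefore directed and has the same direct limit.  On this
subset all spaces are~$V_a$ and all maps are $\phi_{aa} = \mathrm{id}$.
Hence the canonical maps $V_a = M_g \to M(D)$, for $g \in D$ of
color~$a$, are all the same isomorphism.  This is the identification.

Given $D \subseteq D'$, choose $g \in D$ of color $c(D)$, and then
$g' \succeq g$ in~$D'$ of color $c(D')$.  Under the identifications,
$M(D) \to M(D')$ is the structure map $M_g \to M_{g'}$.
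\end{proof}

%======================================================================
\section{Flat complexes}\label{s:flat}

In this section $G \subseteq K$ are Presburger groups with
$G_+ \subseteq K_+$, and subsets of $G$ are ordered by~$G_+$.
Theorem~\ref{t:main} needs only the case $K = G$.  The larger group is
there to accommodate a second family.

\subsection{Localizations}

\begin{defn}[{cf.~\cite[Definition~5.9]{DMMOW}}]
A \emph{basic set} in $K$ is a definable set $W = w + K_+ - S$, where
$w \in K$ and $S \subseteq K_+$ is a submonoid.  The span
$\kk\{W\} \subseteq \kk[K]$ of its monomials is a translate of a
localization of $\kk[K_+]$.  A $K$-module is \emph{semisimply flat} if it
is a finite direct sum of such modules~$\kk\{W\}$.  A complex is
semisimply flat \emph{near~$i$} if its terms in homological degrees
$i-1$, $i$, $i+1$ are semisimply flat.
\end{defn}

\begin{lemma}\label{l:basic}
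Let $W, W' \subseteq K$ be basic sets.  For $z \in K$ and a coset
$\gamma \in G/\ZZ G_+$, set
\[
  D_\gamma(W,z) = \{g \in \gamma \mid z - g \in W\}.
\]
\begin{enumerate}
\item\label{i:scalar}
If $f: \kk\{W\} \to \kk\{W'\}$ is a nonzero homomorphism, then
$W \subseteq W'$ and $f$ is a scalar multiple of the inclusion.
\item\label{i:tensor}
For any $G$-module $M$,
\[
  \bigl(M \otimes_{\kk[G_+]} \kk\{W\}\bigr)_z
  = \bigoplus_\gamma M\bigl(D_\gamma(W,z)\bigr).
\]
When $W \subseteq W'$ and $z' - z \in K_+$, the natural map between these
spaces is induced by the inclusions
$D_\gamma(W,z) \subseteq D_\gamma(W',z')$.
\item\label{i:directed}
If $\kk[K_+]$ is flat over $\kk[G_+]$, then $D_\gamma(W,z)$ is directed.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{i:scalar}.  For $u \in W$ write $f(x^u) = t_u x^u$ in $\kk[K]$, with
$t_u \in \kk$.  Linearity over $\kk[K_+]$ gives $t_u = t_{u+p}$ for
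$p \in K_+$.  Any two elements $w + p - s$ and $w + p' - s'$ of~$W$ lie
above $w - s - s' \in W$, so $t_u$ is independent of~$u$.

\ref{i:tensor}.  In degree $z$, the space $M \otimes_\kk \kk\{W\}$ is the
direct sum of $M_g \otimes x^{z-g}$ over all $g \in G$ with
$z - g \in W$.  Tensoring over $\kk[G_+]$ imposes the relations
\[
  v \otimes x^{z-g} = x^{g'-g}v \otimes x^{z-g'}
\]
for $g \preceq g'$ in this index set and $v \in M_g$.  These are the
relations that define the colimit, and they never mix two cosets.  The
natural map sends $v \otimes x^{z-g}$ to $v \otimes x^{z'-g}$.

\ref{i:directed}.  The module $L = \kk\{W\}$ is flat over $\kk[K_+]$, and
hence over $P = \kk[G_+]$.  Two elements of $D_\gamma(W,z)$ lie in one
coset of $\ZZ G_+$, so they have the form $b + p$ and $b + p'$ with
$b \in \gamma$ and $p,p' \in G_+$.  Then
\[
  x^{z-b} \in x^p L \cap x^{p'} L = (x^p P \cap x^{p'} P)\,L,
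\]
where the equality holds because tensoring with a flat module preserves
finite intersections \cite[Theorem~7.4]{Mat86}.  Hence $z - b - r \in W$
for some $r \in (p + G_+) \cap (p' + G_+)$, and $b + r$ is the required
upper bound.
\end{proof}

\subsection{Homology}

\begin{thm}\label{t:flat}
Assume that $\kk[K_+]$ is flat over $\kk[G_+]$.  If $M$ is a
constructible $G$-module and $C$ is a complex of $K$-modules that is
semisimply flat near~$i$, then $H_i(M \otimes_{\kk[G_+]} C)$ is a
constructible $K$-module.
\end{thm}
\begin{proof}
Discard all terms except $C_{i+1} \to C_i \to C_{i-1}$, and let
$\kk\{W_1\}, \dots, \kk\{W_r\}$ be the summands of these three.  Fix a
coloring $c$ of~$M$.  By Lemma~\ref{l:basic}.\ref{i:directed} each set
$D_\gamma(W_j,z)$ is directed, so it has a color.  Color $z \in K$ with
the tuple $\chi(z)$ whose entries are
\[
  \chi_{j\gamma}(z) = c\bigl(D_\gamma(W_j,z)\bigr)
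  \quad\text{for } 1 \leq j \leq r \text{ and } \gamma \in G/\ZZ G_+.
\]
There are finitely many tuples.  The map $\chi$ is definable, because the
relation $g \in D_\gamma(W_j,z)$ is definable, and both emptiness and
\eqref{eq:cofinal} are first-order conditions.

Lemmas~\ref{l:cofinal} and~\ref{l:basic} describe $M \otimes_{\kk[G_+]} C$
as follows.
\begin{itemize}
\item
In degree~$z$, the $j$th summand contributes
$\bigoplus_\gamma V_{\chi_{j\gamma}(z)}$.
\item
A nonzero component $\kk\{W_j\} \to \kk\{W_l\}$ of the differential is a
scalar $t_{jl}$ times an inclusion.  In degree~$z$ it induces
$\bigoplus_\gamma t_{jl}\,\phi_{\chi_{j\gamma}(z)\chi_{l\gamma}(z)}$.
\item
The structure map from degree~$z$ to degree~$z'$ acts on the $j$th
summand by $\bigoplus_\gamma \phi_{\chi_{j\gamma}(z)\chi_{j\gamma}(z')}$.
\end{itemize}
Thus the degree~$z$ part is identified with a complex of
finite-dimensional vector spaces that depends only on $\chi(z)$, and the
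structure maps become chain maps that depend only on $\chi(z)$ and
$\chi(z')$.  Taking homology produces a coloring.
\end{proof}

\begin{remark}
The coloring just constructed has at most $(|A|+1)^{re}$ colors, where
$e = [G:\ZZ G_+]$.  The map $\chi$ does not depend on the differentials
of~$C$.
\end{remark}

%======================================================================
\section{Functors on constructible families}\label{s:functors}

From now on $Q$ is a Presburger group and $R = \kk[Q_+]$.

\subsection{Rees monoids}

\begin{defn}[{\cite[Definitions~7.1 and~7.6]{DMMOW}}]
Let $G = Z \times Q$ be a Presburger group.  Then $G_+$ is a \emph{Rees
monoid} over~$Q$ if $G_+ \cap Q = Q_+$.  In that case a $G$-module~$\cM$
is the direct sum of its \emph{slices} $M_n = \bigoplus_{q \in Q} M_{nq}$,
which are $Q$-modules.  A family $\{M_n\}_{n \in Z}$ is
\emph{constructible over~$G_+$} if it consists of the slices of a
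constructible $G$-module.  It is \emph{constructible} if this holds for
some Rees monoid.
\end{defn}

The slice of $\cM^\vee$ at~$n$ is $(M_{-n})^\vee$.

\begin{defn}[{cf.~\cite[Lemma~7.30]{DMMOW}}]
Let $G_+ \subseteq G = Z \times Q$ and $H_+ \subseteq H = Y \times Q$ be
Rees monoids over~$Q$.  The Rees monoid $K_+ = G_+ + H_+$ in
$K = Z \times Y \times Q$ is their \emph{double Rees monoid} if
multiplication identifies
\begin{equation}\label{eq:double}
  \kk[G_+] \otimes_R \kk[H_+] = \kk[K_+].
\end{equation}
\end{defn}

\begin{remark}
Equation~\eqref{eq:double} is how $K_+$ is defined in \cite{DMMOW}.  It
is needed for the two-family theorems to make sense, since otherwise the
left side is not even a $K$-module under its natural actions.  It is
trivial when $Y = 0$, in which case $H_+ = Q_+$ and $K_+ = G_+$.  It is
also automatic when $\kk[H_+]$ is flat over~$R$ and $\ZZ Q_+ = Q$.
Indeed, flatness of $\kk[H_+]$ and $\kk[G]$ then embeds the left side in
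$\kk[G] \otimes_R \kk[H] = \kk[G] \otimes_{\kk[Q]} \kk[H] = \kk[K]$.
\end{remark}

For the rest of this section, $K_+$ is the double Rees monoid of $G_+$
and~$H_+$, while $\cM$ is a $G$-module with slices~$M_n$ and $\cN$ is an
$H$-module with slices~$N_m$.

\begin{cor}\label{c:family}
Assume that $\cM$ is constructible and $\kk[H_+]$ is flat over~$R$.  If
$C$ is a complex of $H$-modules that is semisimply flat near~$i$, then
$H_i(\cM \otimes_R C)$ is a constructible $K$-module.
\end{cor}
\begin{proof}
By \eqref{eq:double}, the ring $\kk[K_+]$ is flat over $\kk[G_+]$, and
\[
  \cM \otimes_R C = \cM \otimes_{\kk[G_+]} C'
  \quad\text{for}\quad
  C' = \kk[G_+] \otimes_R C = \kk[K_+] \otimes_{\kk[H_+]} C.
\]
Base change commutes with localization, so it takes $\kk\{W\}$ to
$\kk\{W + K_+\}$ for each basic set $W \subseteq H$.  Hence $C'$ is
semisimply flat near~$i$, and Theorem~\ref{t:flat} applies.
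\end{proof}

\subsection{Local cohomology}

For $I = \langle x^{q_1}, \dots, x^{q_r} \rangle \subseteq R$, local
cohomology $H^i_I$ is the cohomology of the tensor product with the
\v Cech complex on these generators.

\begin{thm}\label{t:lc}
If $\cM$ is constructible, then $\{H^i_I(M_n)\}_{n \in Z}$ is
constructible over~$G_+$.
\end{thm}
\begin{proof}
The summands of the \v Cech complex are $\kk\{Q_+ - \NN q\}$, where $q$
is the sum of a subset of $q_1, \dots, q_r$.  Apply
Corollary~\ref{c:family} with $Y = 0$.
\end{proof}

\subsection{Tor and Ext}

\begin{thm}\label{t:tor}
Assume that $\cM$ is constructible, $\kk[H_+]$ is flat over~$R$, and
$\cN$ has a flat resolution $C$ that is semisimply flat near~$i$.  Then
$\{\Tor_i^R(M_n,N_m)\}_{(n,m) \in Z \times Y}$ is constructible
over~$K_+$.
\end{thm}
\begin{proof}
The terms of $C$ are flat over~$R$ because $\kk[H_+]$ is.  Their slices
are direct summands, so the slice of $C$ at~$m$ is a flat resolution
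of~$N_m$.  Thus the $\Tor$ modules are the slices of
$H_i(\cM \otimes_R C)$.  Apply Corollary~\ref{c:family}.
\end{proof}

\begin{thm}\label{t:ext}
The family $\{\Ext^i_R(M_{-n},N_m)\}_{(n,m) \in Z \times Y}$ is
constructible over~$K_+$ under either of the following hypotheses.
\begin{enumerate}
\item\label{i:inj}
$\cM$ is constructible, $\kk[H_+]$ is flat over~$R$, and $\cN$ has an
injective resolution~$E$ whose dual $E^\vee$ is semisimply flat near~$i$.
\item\label{i:flat}
$\cN$ is constructible, $\kk[G_+]$ is flat over~$R$, and $\cM$ has a flat
resolution that is semisimply flat near~$i$.
\end{enumerate}
\end{thm}
\begin{proof}
Both cases use the natural adjunction
$\Hom_R(X,X'^{\,\vee}) = (X \otimes_R X')^\vee$ and exactness of Matlis
duality.

\ref{i:inj}.  Taking the slice at~$m$ is right adjoint to a translate of
the exact functor $\kk[H_+] \otimes_R -$, so it preserves injectives.
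Hence the slice of $E$ at~$m$ is an injective resolution of~$N_m$.  Let
$C = E^\vee$.  In cohomological degrees $i-1$, $i$, $i+1$ the graded
pieces of~$E$ have finite dimension, so $E = C^\vee$ there.  By
adjunction, $\Ext^i_R(M_{-n},N_m)$ is the slice at $(n,m)$ of
$H_i(\cM \otimes_R C)^\vee$.  Apply Corollary~\ref{c:family} and
Lemma~\ref{l:dual}.

\ref{i:flat}.  Since $N_m = N_m^{\vee\vee}$, adjunction applied to a free
resolution of $M_{-n}$ gives
\[
  \Ext^i_R(M_{-n},N_m)
  = \Tor_i^R\bigl(M_{-n},(\cN^\vee)_{-m}\bigr)^\vee.
\]
The module $\cN^\vee$ is constructible by Lemma~\ref{l:dual}.  Apply
Theorem~\ref{t:tor} with the roles of $G$ and~$H$ exchanged, and then
apply Lemma~\ref{l:dual} again.
\end{proof}

\subsection{Noetherian and artinian modules}\label{b:fixed}

Assume that $Q_+$ is finitely generated.  A \emph{face} $F$ is the zero
set in~$Q_+$ of an integer linear function that is nonnegative on~$Q_+$.
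Set $R_F = \kk\{Q_+ - F\}$, which is semisimply flat.  The following
facts are standard \cite{GW78}, \cite[Chapters~7 and~11]{MS05}.
\begin{itemize}
\item
There are finitely many faces.  The monomial primes are the ideals
$\kk\{Q_+ \smallsetminus F\}$, and the localizations of $R$ are the
rings~$R_F$.
\item
Each $R_F^\vee$ is injective.  Every noetherian $Q$-module has an
injective resolution whose terms are finite direct sums of translates of
these modules.
\item
Every artinian $Q$-module is the Matlis dual of a noetherian one.
\end{itemize}
These are usually stated for $Q = \ZZ Q_+$.  In general, split the module
along the finitely many cosets of $\ZZ Q_+$.

\begin{lemma}\label{l:resolutions}
A localization $N$ of a noetherian or artinian $Q$-module has a flat
resolution by semisimply flat modules, and an injective resolution by
Matlis duals of semisimply flat modules.
\end{lemma}
\begin{proof}
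A noetherian module has a resolution by free modules of finite rank, and
it has the injective resolution above.  Matlis duality exchanges the two
kinds of resolution, which settles the artinian case.  Localization is
exact and preserves semisimple flatness, so it remains to localize
$R_F^\vee$.  If $s \in F$, then $x^s$ acts on $R_F^\vee$ invertibly.  If
$s \in Q_+ \smallsetminus F$, then $x^s$ acts locally nilpotently,
because the linear function defining $F$ is positive on~$s$ and
nonpositive on the degrees of~$R_F^\vee$.  So each localization of
$R_F^\vee$ is $R_F^\vee$ or~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first part is Theorem~\ref{t:lc}.  For the second, view $N$ as a
family indexed by the zero lattice, with Rees monoid~$Q_+$.  By
Lemma~\ref{l:resolutions}, Theorems~\ref{t:tor} and~\ref{t:ext} show that
the families $\Tor_i^R(M_n,N)$, $\Ext^i_R(M_{-n},N)$, and
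$\Ext^i_R(N,M_n)$ are constructible over~$G_+$.  Therefore
$\Ext^i_R(M_n,N)$ is constructible over the image of~$G_+$ under
$(n,q) \mapsto (-n,q)$.
\end{proof}

\begin{example}\label{e:affine}
The second part of Theorem~\ref{t:main} fails for the definable monoid
$Q_+ = \{0\} \cup \ZZ_{>0}^2$, which is not finitely generated.  The
module $\kk$ is constructible, noetherian, and artinian.  In degree
$(2,j)$ with $j \geq 2$, the reduced bar complex is
$0 \to \kk^{j-1} \to \kk$ in homological degrees $3,2,1$, and the last
map is surjective.  So $\Tor_2^R(\kk,\kk)_{(2,j)}$ has dimension $j-2$,
whereas the pieces of a constructible module have bounded dimension.
\end{example}

%======================================================================
\section{Quasipolynomial growth}\label{s:growth}

This section proves Theorem~\ref{t:growth} and uses its notation.  Let
$\mm$ be the maximal monomial ideal of~$R$, and let $c$ be a coloring of
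the module whose slices are the~$M_n$.

\subsection{Counting}

\begin{defn}
A function on a subset of~$Z$ is \emph{piecewise quasipolynomial of
degree at most~$e$} if $Z$ has a finite partition into definable sets, on
each of which the function agrees with a rational polynomial of degree
at most~$e$.
\end{defn}

\begin{remark}
This is equivalent to the usual definition by polyhedra and cosets.  By
quantifier elimination \cite[Theorem~3.2]{Woo15}, any finite definable
partition is refined by the intersections of finitely many disjoint
rational polyhedra with the cosets of one subgroup of finite index.
\end{remark}

Two facts about Presburger arithmetic are needed.  First, every
definable set is a finite disjoint union of \emph{simple} sets
$u + \NN v_1 + \dots + \NN v_r$, in which $v_1, \dots, v_r$ are linearly
independent \cite{GS66,ES69}.  Second, if
$X \subseteq \NN^k \times \NN^e$ is definable and its fibers~$X_n$ over
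$n \in \NN^k$ are finite, then $\#X_n$ is piecewise quasipolynomial
\cite[Theorem~1.10]{Woo15}.

\begin{lemma}\label{l:count}
\mbox{}
\begin{enumerate}
\item\label{i:graph}
An integer-valued function on a subset of $Z$ with definable graph is
piecewise quasipolynomial of degree at most~$1$.
\item\label{i:count}
If $X \subseteq Z \times \ZZ^e$ is definable, then $\#X_n$ is piecewise
quasipolynomial of degree at most~$e$ on the definable set where it is
finite.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{i:graph}.  Split the graph into simple sets.  Each projects
injectively to~$Z$, so the images of its generators $v_j$ are linearly
independent.  Hence the function is affine on the image of each simple
set.

\ref{i:count}.  Boundedness of $X_n$ is a first-order condition.  Discard
the infinite fibers and split into orthants, so that the count is
piecewise quasipolynomial by \cite{Woo15}.  By part~\ref{i:graph}, the
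largest sup norm of a point of $X_n$ is $O(1 + \|n\|)$, so
$\#X_n = O((1 + \|n\|)^e)$.  Split the domain into simple sets on which
the count is polynomial.  In the coordinates $\NN^r$ of such a set, the
growth bound forces degree at most~$e$.  These coordinates are affine
functions of~$n$.
\end{proof}

\begin{lemma}\label{l:coker}
If $B \subseteq Z \times Q \times Q_+$ is definable, then
\[
  n \mapsto \sum_{q\,:\,(n,q) \in T}
  \dim_\kk\Bigl(M_{nq}\Big/\sum_{p\,:\,(n,q,p) \in B} x^p M_{n,q-p}\Bigr)
\]
is piecewise quasipolynomial of degree at most~$d$ where it is finite.
\end{lemma}
\begin{proof}
The quotient is $V_b/\sum_a \phi_{ab}(V_a)$, where $b = c(n,q)$ and $a$
runs over the set $\{c(n,q-p) \mid (n,q,p) \in B\}$.  The color~$b$ and
this set of colors are definable functions of $(n,q)$ with finitely many
values.  So the sum is a nonnegative linear combination of counts as in
Lemma~\ref{l:count}.\ref{i:count}.
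\end{proof}

\begin{lemma}\label{l:local}
Let $\{L_n\}_{n \in Z}$ be a constructible family in which each member is
killed by some power of~$\pp$.  The length of $(L_n)_\pp$ over the local
ring $R_\pp$ is piecewise quasipolynomial of degree at most
$d - \dim R/\pp$ where it is finite.
\end{lemma}
\begin{proof}
Let $F$ be the face with $R/\pp = \kk[F]$, and let $r$ be the rank of
$\ZZ F$.  Choose coordinates on~$Q$ in which
$\ZZ F = a_1\ZZ \times \dots \times a_r\ZZ \times 0$ with all $a_j > 0$.
Then $\Sigma = \prod_j \{0, \dots, a_j - 1\} \times \ZZ^{d-r}$ is a set of
coset representatives for $Q/\ZZ F$, and the length of $(L_n)_\pp$ equals
\[
  \sum_{q \in \Sigma} \dim_\kk (L_n \otimes_R R_F)_q.
\]
Indeed, both quantities are additive in short exact sequences, so assume
$\pp L_n = 0$.  Then $L_n \otimes_R R_F$ is a graded
$\kk[\ZZ F]$-module, hence free, and both quantities equal its rank.  The
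family $L_n \otimes_R R_F$ is constructible by Theorem~\ref{t:main}.  Now
apply Lemma~\ref{l:count}.\ref{i:count} to each color on each of the
finitely many copies of $\ZZ^{d-r}$ in~$\Sigma$.
\end{proof}

\subsection{Homological invariants and multiplicities}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
\ref{i:length}.  For the length, use Lemma~\ref{l:coker} with
$B = \varnothing$.  If the slices of $T$ are order-convex, then
$X = M_n|_T$ is a subquotient of~$M_n$.  Its number of generators
$\dim_\kk X/\mm X$ is the case in which $B$ consists of the triples with
$p \neq 0$ and $(n,q-p) \in T$.

\ref{i:max}.  The set of $(n,q) \in T$ with $M_{nq} \neq 0$ is definable,
so the maximum and minimum have definable graphs.  Use
Lemma~\ref{l:count}.\ref{i:graph}.

\ref{i:betti} and \ref{i:bass}.  The families $\Tor_i^R(M_n,\kk)$ and
$\Ext^i_R(R/\pp,M_n)$ are constructible by Theorem~\ref{t:main}.  Apply
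item~\ref{i:length} to the first and Lemma~\ref{l:local} to the second.

\ref{i:reg} and \ref{i:depth}.  The set
$\{(n,i,q) \mid H^i_\mm(M_n)_q \neq 0\}$ is definable by
Theorem~\ref{t:lc}, since only finitely many~$i$ occur.  On its fiber
over~$n$, the $i$th $a$-invariant is the maximum of $\lambda(q)$ for
fixed~$i$, and the regularity is the maximum of $\lambda(q) + i$.  Depth
and dimension are, as in \cite{DMMOW}, the minimum and maximum of~$i$.
All four functions have definable graphs, and the last two take finitely
many values.

\ref{i:v}.  The $v$-invariant is the least $\lambda(q)$ such that some
element of $M_{nq}$ has annihilator~$\pp$.  Let $F$ be the face of~$\pp$
and $a = c(n,q)$.  A vector in $V_a$ has annihilator~$\pp$ exactly when
it is killed by $\phi_{ab}$ for every color
$b \in \{c(n,q+p) \mid p \in Q_+ \smallsetminus F\}$ and for no color
$b \in \{c(n,q+p) \mid p \in F\}$.  Whether such a vector exists depends
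only on $a$ and these two sets of colors.  So the $v$-invariant has a
definable graph.

\ref{i:deg}.  Let $I = \langle x^{q_1}, \dots, x^{q_r} \rangle$ be
$\mm$-primary.  The condition $x^p \in I^m$ is definable in $(m,p)$: it
says that $p \succeq \sum m_j q_j$ for some $m_j \geq 0$ with sum~$m$.
Regard $M_n$ as a family indexed by $(n,m)$, with colors independent
of~$m$.  By Lemma~\ref{l:coker}, the length of $M_n/I^m M_n$ agrees with
a polynomial $P_\alpha(n,m)$ of degree at most~$d$ on each block
$X_\alpha$ of a finite definable partition of $Z \times \NN$.  For
each~$n$, let $\alpha(n)$ index the first block that contains $(n,m)$ for
infinitely many~$m$.  This is a definable function of~$n$.  The
Hilbert--Samuel polynomial of~$M_n$ is $P_{\alpha(n)}(n,m)$, because the
two agree for infinitely many~$m$.  Its coefficients in any fixed basis
of $\QQ[m]$ are therefore piecewise quasipolynomial of degree at
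most~$d$.  Up to sign, $e_i(I,M_n)$ is the coefficient on the binomial
basis element of degree $\dim M_n - i$, and $\dim M_n$ is definable with
finitely many values by item~\ref{i:depth}.  This settles the Hilbert
coefficients, including $\deg M_n = e_0(\mm,M_n)$.

The arithmetic degree is the sum, over the finitely many monomial
primes~$\pp$, of $\deg(R/\pp)$ times the length of $H^0_\pp(M_n)_\pp$.
Theorem~\ref{t:lc} and Lemma~\ref{l:local} apply to each term.

Finally, with $\delta = \dim M_n$, the homological degree \cite{Vas98} is
\[
  \hdeg M_n = \deg M_n + \sum_{i=d-\delta+1}^{d}
  \binom{\delta-1}{i-d+\delta-1} \hdeg \Ext^i_R(M_n,R).
\]
Each family $\Ext^i_R(M_n,R)$ is constructible by Theorem~\ref{t:main}.
Its members are noetherian of dimension at most $d - i$, since $R$ is
Gorenstein.  Induct on $\max_n \dim M_n$, splitting $Z$ according to the
value of~$\delta$.
\end{proof}

\begin{remark}\label{r:scope}
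Three comments compare Theorem~\ref{t:growth} with \cite{DMMOW}.
\begin{enumerate}
\item
The proofs of items~\ref{i:length} and~\ref{i:max} do not use finite
generation of~$Q_+$.  With Theorems~\ref{t:lc}--\ref{t:ext} they give
\cite[Corollaries~8.11--8.13]{DMMOW}.
\item
The bound $d$ for numbers of generators is the one in
\cite[Theorems~9.10 and~9.20]{DMMOW}.  The summary
\cite[Theorem~3]{DMMOW} calls these numbers quasilinear, which is too
strong: $\mm^n$ has $\binom{n+2}{2}$ generators in three variables.
\item
Item~12 of that summary concerns one particular input family, built from
multiplier ideals and integral closures.  It follows from
Theorems~\ref{t:main} and~\ref{t:growth} once that input is known to be
constructible, which is not addressed here.
\end{enumerate}
\end{remark}

%======================================================================
\end{document}
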